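# The virtual-crossing filtration on HOMFLY-PT homology: exact defect, non-invariance, and an invariant envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abel and Rozansky filtered the triply graded homology of a closed braid diagram by virtual crossings. They proved invariance under the second Reidemeister move and the Markov moves, and showed that the third move violates the filtration by at most two units. We compute this defect exactly and settle the invariance question: every link has diagrams with infinitely many different filtered homologies, and no renormalisation removes the dependence. We then show that the filtration has a smallest link-invariant enlargement, which is finite in each degree and agrees with it in all the cases they computed.

## 1. Introduction

### Previous results

The triply graded homology of Khovanov and Rozansky [KR] is obtained by applying Hochschild homology to Rouquier's complex of a braid word [Ro, Kh]. Abel and Rozansky [AR] filtered this complex and proved the following.

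- The filtered homology is invariant under the second Reidemeister move (R2) and the Markov moves.
- Rouquier's equivalence for the third move (R3) violates the filtration by at most two units.

They also computed the filtered homology of two-strand torus links. They left open whether R3 can be made filtered, and whether the filtered homology is a link invariant. Invariance was announced in an earlier conference abstract [Ab1], but is not claimed in [AR].

I know of no later improvement of these results. Abel [Ab2] used the filtration to show that the *unfiltered* homology of general diagrams is not a link invariant. Borodzik and Malashchuk [BM] strengthened this, and Ballinger and Conners [BC] constructed a tangle invariant that avoids the problem. Those papers address diagrams that are not closed braids. Here all diagrams are closed braids.

### New results

We write braid words in letters $i$ and $\bar i$, which are $\sigma_i^{-1}$ and $\sigma_i$ in [AR]. Let $T_\beta$ be the filtered Rouquier complex and $H(\beta)$ the reduced filtered homology. The homology in [AR] is $H(\beta)$ tensored with a fixed unknot factor.

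Let $\mathcal H(w,v)$ be the space of homotopy classes of maps $T_w\to T_v$, of all degrees. A class lies in $F^k\mathcal H(w,v)$ if some representative sends $F^j$ into $F^{j+k}$ for all $j$.

**Theorem A (the exact defect).** Let $f:T_{121}\to T_{212}$ be Rouquier's equivalence. Let $R$ be the reduced polynomial ring on three strands and $\mathfrak m=(x_1-x_2,\,x_2-x_3)$. Then
$$
F^k\mathcal H(121,212)=\begin{cases}Rf,&k\le -2,\\ \mathfrak m f,&k=-1,0,\\ 0,&k\ge1.\end{cases}
$$
Thus no homotopy equivalence violates the filtration by fewer than two units, while every $(x_i-x_j)f$ is homotopic to a filtered map.

Proposition 9 adds that no other nontrivial choice of virtual-crossing filtrations at the crossings makes R3 filtered.

**Theorem B (non-invariance for every link).** For every word $\beta$ and every $N\ge0$, there are words $\beta^{(N)}$ and $\beta'^{(N)}$ representing the same link as $\beta$ such that:

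1. $H(\beta'^{(N)})\cong H(\beta)$, while $H(\beta^{(N)})$ is $H(\beta)$ with its filtration lowered by $2N$.
2. The least number of R3 moves between the two words is exactly $N$, when R2, distant commutation and Markov moves are free.

In particular, every link has infinitely many non-isomorphic filtered homologies.

**Theorem C (renormalisation cannot help).**

1. The knot $5_2$ has two diagrams whose filtered homologies are not isomorphic after any shift of the filtration.
2. Every split link has infinitely many diagrams whose filtered homologies are pairwise non-isomorphic after any shifts.

**Theorem D (the invariant envelope).** There is a smallest filtration $\widehat F\supseteq F$ preserved by the isomorphisms of all braid and Markov moves. It is a link invariant and is finite in each tridegree: in the gradings of [AR],
$$\widehat F^sH=0\quad\text{for } s>\tfrac12\deg_q-\deg_a+\deg_t .$$
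It equals $F$ on all the two-strand diagrams $\sigma_1^{-m}$, $m\ge0$, computed in [AR].

## 2. Definitions and general facts

### 2.1 The filtered complexes

Put $R=\mathbb Q[x_1,\dots,x_n]/(\sum x_j)=\mathbb Q[\alpha_1,\dots,\alpha_{n-1}]$, where $\alpha_i=x_i-x_{i+1}$ and $\deg x_j=1$. On a bimodule, $x$ denotes the left action and $y$ the right action. For a permutation $\pi$, the virtual braid bimodule $R_\pi$ is $R$ with its right action twisted by $\pi$. Set
$$
B_i=R\otimes_{R^{s_i}}R=R[u]/(u\delta),\qquad u=x_i-y_i=y_{i+1}-x_{i+1},\qquad \delta=\alpha_i-u .
$$
Then $B_i/(u)=R$ and $B_i/(\delta)=R_{s_i}$. Let $\varepsilon:B_i\to R$ be the quotient map, and define $\eta_i:R\to B_i$ by $1\mapsto\delta$. The crossing complexes are
$$
T_i=[B_i\xrightarrow{\varepsilon}R],\qquad T_{\bar i}=[R\xrightarrow{\eta_i}B_i\{-1\}].
$$
The term $R$ is in homological degree $t=0$, the differential lowers $t$, and $1\in B_i\{-1\}$ has degree $-1$.

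Use the left bases $\{1\}$ of $R$, $\{1,u\}$ of $B_i$, and $\{1,\delta\}$ of $B_i\{-1\}$. Let $F^k$ be the left span of the basis vectors of degree at least $k$. This is the filtration of [AR, §§2.5–2.6]. The complex $T_\beta$ is the tensor product of the crossing complexes, with the tensor product filtration. Its filtration has the same description in the product basis.

Write $u_c,\delta_c$ for the elements at the crossing in position $c$. The complex $T_\beta$ and its filtration are modules over $P_\beta=R[u_c: c\text{ a crossing}]$, where $u_c$ acts as zero on the term $R$ at $c$. Hochschild homology $HH_h$ is Koszul homology for the elements
$$
\rho_i=\sum_{j\le i}(x_j-y_j)=\sum_{c\text{ of index }i}u_c,\qquad 1\le i<n. \tag{1}
$$
Define $H(\beta)$ by applying $HH$ termwise and then taking homology. Both times, the filtration on homology is the image of the homology of the filtered subcomplexes.

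A class has degrees $(h,t,d)$, where $d$ is the degree of its coefficients in $T_\beta$; Koszul generators have $d=0$. The *level* of a nonzero class or map is the largest $k$ such that it lies in $F^k$.

Let $e$ be the number of unbarred letters minus the number of barred letters, and put $\nu=(n-1-e)/2$. The normalised degrees and level of [AR] are
$$
\deg_q=2(d+h-e),\quad \deg_a=h+t-e,\quad \deg_t=t+\nu,\quad s=k+\nu. \tag{2}
$$
Comparisons between words always use (2). Splitting off the variable $\sum x_j$ shows that the homology of [AR] is $H(\beta)$ tensored with their one-strand homology, which lies in a single level.

We use the following known facts.

- $T_{i\bar i}$ and $T_{\bar i i}$ are filtered homotopy equivalent to $R$ [AR, Theorem 4.1].
- Cyclic rotation of a word preserves its filtered homology [AR, Remark 6.1].
- There is a degree-zero homotopy equivalence $f:T_{121}\to T_{212}$ [Ro].
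- Without its filtration, $H$ is a nonzero link invariant, one-dimensional for the unknot [KR, Kh].

The first two facts hold in the reduced setting with the same proofs. Distant commutation is evidently a filtered isomorphism.

**Lemma 1.** A nonzero class of degree $d$ has level at most $d$.

*Proof.* The module $F^kT_\beta$ vanishes in degrees below $k$. ∎

### 2.2 Connected sums

If $\beta$ has $n$ strands, let $\beta\#\gamma$ be $\beta$ followed by $\gamma$ with its indices raised by $n-1$. Its closure is a connected sum, and $e,\nu$ are additive. The next lemma is a filtered version of Rasmussen's connected sum formula [Ra].

**Lemma 2.** $H(\beta\#\gamma)\cong H(\beta)\otimes_{\mathbb Q}H(\gamma)$ as filtered, triply graded spaces.

*Proof.* In $P_{\beta\#\gamma}$, replace the generator $\alpha_n$ by $\alpha_n+\rho_{n-1}$, its value between $\beta$ and $\gamma$. This identifies $P_{\beta\#\gamma}$ with $P_\beta\otimes P_\gamma$. Each $u_c,\delta_c,\rho_i$ becomes the corresponding element of one factor. The relations, differentials and filtrations are defined by these elements, so the filtered Koszul bicomplex is a tensor product.

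A finitely filtered complex of vector spaces is the filtered direct sum of its homology and an acyclic complex. To see this, choose a basis adapted both to the filtration and to the flag of boundaries and cycles. The Künneth isomorphism is therefore a filtered isomorphism. Apply it twice. ∎

On two strands, the maps induced by $\varepsilon$ on $(HH_0,HH_1)$ are $(1,\alpha_1)$, and those induced by $\eta_1$ are $(\alpha_1,1)$. Hence
$$
H(1)=\mathbb Q\text{ in degree }(1,0,0),\text{ level }0;\qquad
H(\bar1)=\mathbb Q\text{ in degree }(0,-1,-1),\text{ level }-1. \tag{3}
$$
With (2) and Lemma 2, this recovers filtered invariance under both stabilisations.

### 2.3 Homology and maps

Let $K(w,v)$ be the filtered complex of bimodule maps $T_w\to T_v$, so that its homology is $\mathcal H(w,v)$.

**Lemma 3.** The part $h=n-1$ of $H(vw^{-1})$ is isomorphic to $\mathcal H(w,v)$ as a filtered, bigraded left $R$-module.

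*Proof.* Top Koszul homology has no boundaries. Thus $HH_{n-1}(M)=\operatorname{Hom}(R,M)$, filtered by $\operatorname{Hom}(R,F^kM)$. By filtered R2 invariance, the functors $-\otimes T_w$ and $-\otimes T_{w^{-1}}$ are mutually inverse up to filtered homotopy equivalence. Neither lowers the level of a map. They give the required isomorphism. ∎

For an unbarred word $w$, let $B_w$ be the product of its bimodules $B_i$. For a set $S$ of positions, let $B_S$ be the product for that subword. Then $T_w=\bigoplus_S B_S$, with $B_S$ in degree $t=|S|$.

We use the standard localisation of these bimodules (see [EW]). For a set $A$ of positions, let $\pi(A)$ be the ordered product of the corresponding simple transpositions. Define
$$\operatorname{ev}_A:B_w\to R_{\pi(A)}$$
by setting $\delta_c=0$ for $c\in A$ and $u_c=0$ for $c\notin A$. Write $\varepsilon=\operatorname{ev}_\varnothing$.

For $c\in A$, the value $\operatorname{ev}_A(u_c)$ is a root $x_i-x_j$, depending only on the part of $A$ before $c$. So the evaluations are triangular on the basis $\prod_{c\in A}u_c$, with nonzero diagonal. They form coordinates over the fraction field of $R$, and
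$$F^kB_w=\bigcap_{|A|<k}\ker\operatorname{ev}_A .$$

A bimodule map $\varphi:B_w\to B_v$ therefore has a matrix $(\varphi_{A',A})$. Comparing right actions shows that an entry vanishes unless $\pi(A')=\pi(A)$, in which case $|A'|\equiv|A|\pmod 2$. This proves:

**Lemma 4.** The level of $\varphi$ is the minimum of $|A'|-|A|$ over its nonzero entries. For unbarred $w,v$, all levels in $\mathcal H(w,v)$ are even. All levels in $\mathcal H(1,v)$ are nonnegative. ∎

**Lemma 5.** Let $w,v$ be unbarred, let $\varphi:B_w\to B_v$ be a bimodule map, and let $Z\in B_w$. Then $\alpha_i$ divides $\varepsilon\varphi(Z)$ in each of the following cases.

(a) The letter $i$ occurs in $w$ exactly twice, at $c<c'$, no letter $i\pm1$ precedes $c$, and $u_cu_{c'}$ divides $Z$.

(b) The letter $i$ occurs in $v$, and $\operatorname{ev}_A(Z)=0$ whenever $\pi(A)=s_i$.

*Proof.* (a) By (1), $\varepsilon\varphi$ kills all multiples of $u_c+u_{c'}$. Modulo this element, $u_cu_{c'}=-u_c^2=-\alpha_iu_c$.

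(b) Apply $\varepsilon$ to all factors of $B_v$ except one $B_i$. The image of $\varphi(Z)$ vanishes in $R_{s_i}$, so it is a multiple of $\delta$. Finally, $\varepsilon(\delta)=\alpha_i$. ∎

## 3. The third Reidemeister move

In this section $n=3$. Put $z=u_1u_3\in B_{121}$, and use the same name for its image in $B_{11}$.

**Lemma 6.** Suppose $b\in B_{212}$ is homogeneous of degree at most one, and $\operatorname{ev}_A(b)=0$ whenever $\pi(A)\notin\{1,s_1\}$. Then $b=0$. Consequently, there is no nonzero map $B_{11}\to B_{212}$ of degree at most zero.

*Proof.* Degree zero is clear. In degree one, write $b=\lambda+c_1u_1+c_2u_2+c_3u_3$, with $\lambda\in R$ and $c_j\in\mathbb Q$. Comparing $A=\{1,2,3\}$ with $\{1,2\}$ gives $c_3=0$. Comparing $\{1,2\}$ with $\{1\}$ gives $c_2=0$. Then $\{3\}$ gives $\lambda=0$, and $\{1\}$ gives $c_1=0$.

The bimodule $B_{11}$ is generated by $1,u_1$ and involves only the permutations $1,s_1$. This gives the last statement. ∎

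Let $\phi:B_{121}\to B_{212}$ be the top component of a degree-zero homotopy equivalence $f$. It is the six-valent vertex of [EK]; we compute what we need directly.

**Lemma 7.** After rescaling $f$, we have $\phi(1)=1$ and $\varepsilon\phi(z)=\alpha_1\alpha_2$. Every entry $\phi_{A',A}$ with $\pi(A')=\pi(A)$ is nonzero.

*Proof.* As a complex of one-sided modules, $T_i$ is homotopy equivalent to $uB_i$. Hence the homology of $T_{121}$ is $Ru_1u_2u_3$ in degree $t=3$, and $\phi\ne0$.

The element $\delta_2=\alpha_2+u_1-u_2$ has nonzero evaluations only at the permutations $1,s_1$. By Lemma 6, $\phi(\delta_2)=0$. The identities
$$u_2=y_3-x_3,\qquad u_1+u_3=x_1-y_1,\qquad u_1^2=\alpha_1u_1$$
show that $1,\delta_2$ generate $B_{121}$ as a bimodule. So $\phi(1)\ne0$, and we rescale to get $\phi(1)=1$.

Every row of the matrix now sums to one. If a permutation is represented by a single $A$, the corresponding entries equal one. The other permutations are represented by the pairs $(\varnothing,\{1,3\})$ and $(\{3\},\{1\})$. On each pair, $\delta_2$ has values $(\alpha_2,\alpha_1+\alpha_2)$. Since $\phi(\delta_2)=0$, the two entries in each corresponding row are
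$$\frac{\alpha_1+\alpha_2}{\alpha_1},\qquad-\frac{\alpha_2}{\alpha_1}.$$
Finally, $\operatorname{ev}_\varnothing(z)=0$ and $\operatorname{ev}_{\{1,3\}}(z)=-\alpha_1^2$, so $\varepsilon\phi(z)=\alpha_1\alpha_2$. ∎

The next proposition is the main computation. It takes all homotopies into account.

**Proposition 8.** Let $v=2^a1^b2^c$ with $a,b,c\ge1$. Let $\iota:T_{212}\to T_v$ be the inclusion given by a subword, and put $\psi=\iota f$. For $\mathcal H=\mathcal H(121,v)$,
$$F^{-2}\mathcal H=\mathcal H,\qquad F^{-1}\mathcal H=F^0\mathcal H,\qquad \mathcal H/F^0\mathcal H\cong R/\mathfrak m .$$
The quotient is generated by $\psi$, in degree $(t,d)=(0,0)$.

*Proof.* **Step 1: the quotient complex.** Put $K=K(121,v)$. The conditions $|A'|<|A|$ and $\pi(A')=\pi(A)$ force $A=\{1,3\}$ and $A'=\varnothing$. By Lemma 4, $K=F^{-2}K$ and $F^{-1}K=F^0K$. Moreover, a map is filtered exactly when $\varepsilon\varphi(z)=0$ for each of its components $\varphi$ with source $B_{11}$ or $B_{121}$.

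For a set $S$ of positions in $v$, define ideals of $R$ by
$$
I(S)=\{\varepsilon\varphi(z)\mid\varphi:B_{11}\to B_S\},\qquad
J(S)=\{\varepsilon\varphi(z)\mid\varphi:B_{121}\to B_S\}.
$$
Precomposition with $B_{121}\to B_{11}$ gives $I(S)\subseteq J(S)$. The face maps of $T_v$ commute with $\varepsilon$. So $I=\bigoplus I(S)$ and $J=\bigoplus J(S)$ are complexes whose differentials are signed inclusions.

The only nonzero face of $z\in B_{121}$ is $z\in B_{11}$, and both faces of the latter vanish. Hence $K/F^0K$ is the cone of $I\hookrightarrow J$. Its homology is that of $J/I$, with $S$ in degree $t=|S|-3$.

**Step 2: the ideals.** There are maps $B_i\to B_iB_i$ and $B_iB_i\to B_i$ commuting with $\varepsilon$: the map $p\otimes q\mapsto p\otimes1\otimes q$ and a face map. The ideals therefore depend only on the word obtained from $S$ by collapsing consecutive equal letters. We claim that they are as follows.

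| Collapsed word | $I$ | $J$ |
|---|---|---|
| $\varnothing,\ 1$ | $(\alpha_1)$ | $(\alpha_1)$ |
| $2,\ 12,\ 21$ | $(\alpha_1\alpha_2)$ | $(\alpha_1\alpha_2)$ |
| $212$ | $\alpha_1\alpha_2\mathfrak m$ | $(\alpha_1\alpha_2)$ |

The element $z$ has nonzero evaluations only at the identity and the transposition $(1\,3)$. Lemma 5 gives all the upper bounds except that for $I(212)$. Lemma 6 excludes degree two from $I(212)$, which gives the remaining one.

For the lower bounds, $B_{11}$ is free over the ring $B_1$ of outer variables, with basis $1,u_1$. Define $\mu:B_{11}\to B_1$ by $\mu(1)=0$ and $\mu(u_1)=-1$. Then $\varepsilon\mu(z)=\alpha_1$. Composing with $\varepsilon$, or inserting $\eta_2$, gives the first two rows.

For the last row, follow $\mu$ by $\eta_2\otimes1\otimes\eta_2$, or by
$$B_1\xrightarrow{\varepsilon}R\xrightarrow{\eta_2}B_2\to B_2B_2\xrightarrow{1\otimes\eta_1\otimes1}B_{212}.$$
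These give $\alpha_1\alpha_2^2$ and $\alpha_1^2\alpha_2$ in $I(212)$. Lemma 7 gives $\alpha_1\alpha_2\in J(212)$.

**Step 3: homology.** The quotient $J(S)/I(S)$ is $R/\mathfrak m=\mathbb Q$ when $S$ meets all three blocks of $v$, and is zero otherwise. Thus $J/I$ is the tensor product of the unaugmented chain complexes of three simplices, with $a$, $b$ and $c$ vertices. Its homology is one-dimensional, generated by any $S$ with one position in each block.

By Lemma 7, $\psi$ maps to this generator. The long exact sequence identifies $F^0\mathcal H$ with the kernel of $\mathcal H\to H(K/F^0K)$. ∎

**Proof of Theorem A.** Rouquier complexes are invertible, so $\mathcal H(121,212)$ is the free module $Rf$. Proposition 8 with $v=212$ gives the cases $k\le0$.

For $g\ne0$, the map $gf$ is nonzero on the homology $Ru_1u_2u_3=F^3T_{121}$. A map of level at least one kills this submodule, since $F^4T_{212}=0$. Hence $F^1\mathcal H=0$. ∎

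By reflection, the same result holds for $f^{-1}$. After extending scalars and tensoring with other crossings, an R3 isomorphism $\Phi$ on link homology therefore satisfies
$$\Phi(F^k)\subseteq F^{k-2},\qquad (x_i-x_j)\Phi(F^k)\subseteq F^k, \tag{4}$$
where $x_i,x_j$ belong to strands entering the move.

One might try other filtrations. At each crossing $c$, filter $B_i$ by either $uB_i$ or $\delta B_i$, placing the subquotient $R_{s_i}$ at $\omega_c\in\mathbb Z$ levels above the subquotient $R$. Allow arbitrary overall shifts.

**Proposition 9.** If there are filtered homotopy equivalences $T_{121}\rightleftarrows T_{212}$ for such a choice, then all six weights $\omega_c,\omega'_c$ vanish.

*Proof.* Over the fraction field, the coordinate $A$ of $B_{121}$ has level $\lambda+\sum_{c\in A}\omega_c$ for a constant $\lambda$, and similarly for $B_{212}$. Apply Lemma 7 in both directions. It shows that all coordinates with the same permutation have equal levels. The identity gives $\lambda=\lambda'$ and $\omega_1+\omega_3=0$. The permutation $s_1$ gives $\omega_1=\omega_3=\omega_2'$. These three weights vanish, and the other three vanish by symmetry. ∎

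## 4. Proof of Theorem B

Consider the three-strand words
$$O=22122\,\bar1\bar2\bar1,\qquad O'=22122\,\bar2\bar1\bar2 .$$
With $\Delta=121=212$ in the braid group, both equal $2\Delta2\Delta^{-1}=21$. Both therefore close to the unknot and have one-dimensional homology. They have $\nu=0$.

By Lemma 3 and Proposition 8, $H(O)$ is spanned by $\psi$ and has **level $-2$**. By R2 moves and a rotation, $O'$ becomes $212\bar1$. Its generator has $h=2$ and $d=0$, so Lemmas 1, 3 and 4 show that it has **level $0$**.

Put $\beta^{(N)}=\beta\#O^{\#N}$ and $\beta'^{(N)}=\beta\#O'^{\#N}$. Lemma 2 gives part 1.

Every signed version of R3 is a composite of R2 moves and one unbarred R3 move. The two words are thus related by $N$ R3 moves. By (4), each such move changes the largest normalised level by at most two. The other moves preserve it, so $N$ moves are necessary. ∎

## 5. Proof of Theorem C

### 5.1 A knot

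Let
$$D=2221122\,\bar1\bar2\bar1,\qquad D'=22112\,\bar1 .$$
Replacing $\bar1\bar2\bar1$ by $\bar2\bar1\bar2$ and cancelling cyclically turns $D$ into $D'$. Both close to the knot $5_2$, with one choice of chirality. Both have $n=3$ and $e=4$, so their normalisations agree. We compare their parts with $h=2$.

First we show that this part is nonzero in degree $d=1$. Put
$$\chi(\beta)=\sum_{t,d}(-1)^t\tau^d\dim H_{n-1,t,d}(\beta).$$
This series is invariant under braid relations and rotation, and multiplicative under $\#$. The splitting $B_iB_i\cong B_i\oplus B_i\{1\}$ gives
$$\chi(\beta\,ii\,\gamma)=(1-\tau)\chi(\beta\,i\,\gamma)+\tau\chi(\beta\gamma).$$
On two strands, $\chi(\varnothing)=(1-\tau)^{-1}$, and (3) gives $\chi(1)=1$ and $\chi(\bar1)=0$. The braid $2212\bar1$ is conjugate to $1\#11$, and $222\bar1$ is conjugate to $\bar1\#111$. Hence
$$\chi(D')=(1-\tau)\Bigl(1-\tau+\frac{\tau}{1-\tau}\Bigr)=1-\tau+\tau^2 .$$
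So there is a nonzero class with $h=2$ and $d=1$.

For $D'$, Lemmas 1, 3 and 4 show that all nonzero classes with $h=2$ and $d\in\{0,1\}$ have level zero.

For $D$, Proposition 8 puts all classes with $h=2$ and $d=1$ in $F^0$. By parity and Lemma 1, the nonzero ones have level zero. An isomorphism up to a filtration shift would therefore have shift zero. But $\psi\in H(D)$ has $h=2$, $d=0$ and level $-2$. This proves part 1.

### 5.2 The component variable

We recall a standard module structure; see [Ra]. The variables on the edges of a diagram are linear forms in $P_\beta$. Along either strand through a crossing $c$, the variable changes by $\pm\delta_c$. Multiplication by $\delta_c$ is null-homotopic, with homotopy $\eta_i$ for $T_i$ and $\varepsilon$ for $T_{\bar i}$. Also, the $\rho_i$ act as zero on Hochschild homology.

For a two-component link, $P_\beta$ therefore acts on $H(\beta)$ through $\mathbb Q[\alpha]$, where $\alpha$ is the difference of the two component variables. The move isomorphisms commute with differences of variables outside the move, so they preserve $\alpha$ up to sign. In particular, the homology of any diagram of the two-component unlink is free over $\mathbb Q[\alpha]$.

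### 5.3 Split links

Define the *width* of $H(\beta)$ as its largest level minus its smallest level. It is finite, unchanged by shifts, and additive under $\#$. We construct diagrams of the two-component unlink of unbounded width.

Take $n=3N$, and put $a_j=3j-2$, $b_j=3j-1$ and $c_j=3j$. Define
$$
w=\prod_{j=1}^Na_jb_ja_j,\qquad w'=\prod_{j=1}^Nb_ja_jb_j,\qquad C=c_1\cdots c_{N-1},
$$
$$
v=b_1\cdots b_N\,C\,w'\,C,\qquad \gamma_N=vw^{-1}.
$$

**The closure is the two-component unlink.** As a braid, $\gamma_N$ equals $b_1\cdots b_N\,C\,(wCw^{-1})$. For $N=1$, this is the word $2$ on three strands. For $N>1$, use the braid identity
$$(121)\,3\,(121)^{-1}=\bar3\,\bar2\,1\,2\,3 .$$
After this substitution, the letter $1$ occurs once. Destabilise it on the left and cancel $\bar3\bar2\,23$. Then destabilise the single remaining $2$, followed by the single remaining $3$. The result is the braid $\gamma_{N-1}$.

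Colour position $3j-2$ by $j\bmod2$, and positions $3j-1,3j$ by $j+1\bmod2$. The permutation of $\gamma_N$ is a product of the transpositions $(3j-1,3j)$, $(3j,3j+1)$ and $(3j-2,3j+3)$. All preserve colours, so the colours are the two components. Thus each $\alpha_{a_j}$ acts on homology as $\pm\alpha$.

Let $\psi:T_w\to T_v$ be the product $f_1\otimes\cdots\otimes f_N$ of the equivalences for the $N$ blocks, followed by the inclusion of the displayed subword $w'$.

**Lemma 10.** The class of $\psi$ is nonzero and has level at most $-2N$.

*Proof.* Let $Z\in F^{2N}B_w$ be the product of the elements $z$ of the blocks. It has degree $2N$.

Let $E$ be the tensor product, over the positions of $v$, of the complexes $[\mathbb Q\xrightarrow{1}\mathbb Q]$ in degrees $1,0$. It has a basis $e_S$ indexed by sets of positions. Order its factors so that the first two occurrences of each $b_j$ are adjacent. With the usual reordering signs, $\varepsilon$ is a chain map $T_v\to R\otimes E$.

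Call $S$ *admissible* if it contains no $c_j$ and, for every $j$, contains $a_j$, the last $b_j$, and exactly one of the first two $b_j$. Define $\kappa(e_S)=1$ for admissible $S$, and $\kappa(e_S)=0$ otherwise. For maps of degree $(t,d)=(0,0)$, put
$$\Lambda(\varphi)=\kappa\varepsilon\varphi(Z)\in R.$$
Lemma 7 gives $\Lambda(\psi)=\pm\prod_j\alpha_{a_j}\alpha_{b_j}\ne0$. We show that $\Lambda(\partial G+G\partial)=0$ for every homotopy $G$ of degree $d=0$.

Consider $\kappa\partial\varepsilon G(Z)$. A contributing set is an admissible set with one position added. If the added position is an occurrence of some $b_j$, there are two admissible faces, and their signs are opposite. If it is an occurrence of $c_i$, Lemma 5 shows that the coefficient is divisible by $\alpha_{c_i}\prod_j\alpha_{a_j}\alpha_{b_j}$. Part (b) applies because $Z$ has nonzero evaluations only at products of the transpositions $(3j-2,3j)$. The coefficient has degree $2N$, so it is zero.

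Next consider $\kappa\varepsilon G(\partial Z)$. Each nonzero face of $Z$ is obtained by deleting one middle letter $b_j$. For admissible $S$, the source and $B_S$ are tensor products over $\mathbb Q$ of three-strand bimodules and a common polynomial ring of block sums. Their space of maps factors in the same way. The coefficient therefore lies in the product of $I(212)$ for block $j$ and $J(212)$ for the other blocks. This ideal begins in degree $2N+1$, so the coefficient is again zero.

Every representative $\varphi$ of $\psi$ thus has $\varepsilon\varphi(Z)\ne0$. It sends $Z\in F^{2N}$ outside $F^1$, which proves the lemma. ∎

By Theorem A, each $\alpha_{a_j}f_j$ is homotopic to a filtered map. Hence
$$\pm\alpha^N\psi=\Bigl(\prod_j\alpha_{a_j}\Bigr)\psi\in F^0H(\gamma_N).$$
This class is nonzero because the homology is free over $\mathbb Q[\alpha]$. So $H(\gamma_N)$ has width at least $2N$.

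For odd $N$, the first and last strands of $\gamma_N$ have different colours. Then $\beta_1\#\gamma_N\#\beta_2$ closes to the split union of the closures of $\beta_1$ and $\beta_2$. By Lemma 2, these diagrams have unbounded width. This proves part 2. ∎

## 6. Proof of Theorem D

Theorem B shows that an invariant filtration contained in $F$ for every diagram has all its terms zero. We therefore enlarge $F$.

### 6.1 Construction and finiteness

Use the isomorphisms of §2 for distant commutation, R2, R3, rotation and stabilisation, together with their inverses. In this section $F^s$ is indexed by normalised level. Define
$$\widehat F^sH(\beta)=\sum_{\Phi:H(\beta')\to H(\beta)}\Phi\bigl(F^sH(\beta')\bigr),$$
where $\Phi$ runs over all composites of these isomorphisms.

This is the smallest system of filtrations that contains $F$ and is preserved by the moves. By Markov's theorem, its filtered isomorphism type is a link invariant.

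Every $\Phi$ preserves the degree $d+\nu=\frac12\deg_q-\deg_a+\deg_t$. By Lemma 1, every summand vanishes when $s>d+\nu$. Since $\widehat F$ also contains the finite filtration $F$, it is finite in each tridegree.

### 6.2 Two-strand links

We need a second bound that holds for all diagrams.

**Lemma 11.** Suppose $\beta$ closes to a link with two unknotted components. Let $2\ell$ be the signed number of crossings between the components, counting unbarred letters positively. Then $F^sH(\beta)$ is $\alpha$-torsion for $s>\ell+\frac12$.

*Proof.* Call these crossings mixed. Form $T'$ from $T_\beta$ by replacing each mixed $T_i$ by $uB_i$, and each mixed $T_{\bar i}$ by $B_i\{-1\}/(\delta)$. These are copies of $R_{s_i}$, at levels $1$ and $-1$ respectively.

Let $g\in P_\beta$ be the product of the $u_c$ at mixed crossings. Inverting $u_c$ kills both the term $R$ and the element $\delta_c$ at $c$. So $T_\beta[g^{-1}]\cong T'[g^{-1}]$ as filtered complexes of $P_\beta$-modules. Localisation is exact, so it commutes with both homologies and their induced filtrations.

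In $T'$, the mixed crossings only permute variables, and they preserve the order within each component. Let $\beta_1,\beta_2$ be the words of the two components. After renumbering the strands, $T'$ is the complex of their split union $\beta_1\#\varnothing_2\#\beta_2$, with levels and degrees shifted by $2\ell$. Here $\varnothing_2$ is the empty two-strand word, whose homology lies in level zero.

Each $H(\beta_j)$ is one-dimensional, with $d=-\nu(\beta_j)$. By Lemmas 1 and 2, all unnormalised levels for $T'$ are at most $2\ell-\nu(\beta_1)-\nu(\beta_2)$. Since
$$\nu(\beta)=\nu(\beta_1)+\nu(\beta_2)+\tfrac12-\ell,$$
we get $F^sH(\beta)[g^{-1}]=0$ for $s>\ell+\frac12$. Each mixed $u_c$ acts on $H(\beta)$ as $\pm\alpha$, which proves the lemma. ∎

The moves preserve $\ell$ and the torsion submodule. Hence Lemma 11 also holds for $\widehat F$.

In our unnormalised conventions, the computation in [AR, §7] of the homology of the two-strand word $1^m$ says the following about nonzero homogeneous classes.

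- Unless $m$ is even and $t=m$, every class has level $d$.
- If $m$ is even, the part $t=m$ is free over $\mathbb Q[\alpha]$, and its classes have level $\min(d,m)$.

The level $d$ attains the bound of Lemma 1. For $m=2\ell$, the level $m$ has normalised value $m+(1-m)/2=\ell+\frac12$, which attains the bound of Lemma 11. So no class can have higher level in $\widehat F$ than in $F$, and $\widehat F=F$ on $H(1^m)$. This completes the proof of Theorem D. ∎

The definition of $\widehat F$ does not give an algorithm for a general link. I also do not know whether, on the reduced homology of a knot, its level is ever strictly below the bound in Theorem D.
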